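# Mass inflation without surface gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mass inflation is usually attributed to a nonzero surface gravity of the inner horizon, and regular black holes with a degenerate inner horizon are regarded as immune to it. We show that what matters is whether the radius of the inner horizon depends on the mass. If it does, slow accretion or evaporation amplifies an arbitrarily weak outgoing flux until its backreaction is large. For a horizon of order $n$, the growth rate scales as the drift speed of the horizon to the power $1-1/n$. If it does not, small perturbations stay small, even when the surface gravity is nonzero. We prove both statements for the nonlinear equations of spherical cross-flowing null dust with attractive coupling, without thin shells. We also prove the instability in the Ori model. In particular, the standard inner-extremal black hole becomes unstable long before it evaporates.

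---

The Comment [1] makes the case that Hawking evaporation cannot rescue the core of a regular black hole, contrary to the proposal in [2]. In the Ori model, perturbations grow at a rate set by the inner surface gravity $\kappa_-$ until the model itself fails. One of the ways out listed in [1] is an inner-extremal geometry, with $\kappa_-=0$ [3]. Here we show that this way out closes once the mass drifts, unless the inner radius is exactly independent of the mass. Our argument does not assume small backreaction.

Later work extended the exponential phase to slowly evolving horizons with $\kappa_-\neq0$ [4] and classified late-time regimes of the Ori model [5,6]. Thin shells have been used in modified gravity [7], where their consistency has been debated [8]. Inner-extremal geometries continue to be regarded as classically stable [9,10], the known objections being semiclassical [11].

Consider a family of black holes with smooth metric function $F$,

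$$ds^2=-F(r,m)\,dv^2+2\,dv\,dr+r^2d\Omega^2 . \tag{1}$$

We work in a range of masses in which the inner horizon $r_-(m)$ has a fixed odd order $n$. Near the horizon,

$$F=-A(r,m)\,y^n,\qquad y=r-r_-(m),\qquad A>0, \tag{2}$$

with $A$ and $r_-$ smooth. The Bardeen and Hayward metrics have $n=1$, and the metrics of [3] have $n=3$. Our results are the following.

- If $r_-'(m)\neq0$, a steady ingoing flux of either sign causes mass inflation for every $n$. The rate is of order $A^{1/n}|\dot r_-|^{1-1/n}$, which reduces to $|\kappa_-|$ for $n=1$ (Theorem 1 and the Proposition).
- If $r_-$ is independent of $m$, there is no mass inflation for any $n$, including $n=1$ (Theorem 2).

To follow the backreaction we need field equations. Let $g_{ab}$ be the metric orthogonal to the spheres, let $T_{ab}$ be the traceless stress tensor of radial radiation, and let subscripts on $F$ and $A$ denote partial derivatives. We take

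$$(\nabla r)^2=F,\qquad \nabla_a\nabla_b r=\tfrac12F_r\,g_{ab}+2\pi r^2F_m T_{ab},\qquad \nabla_a m=4\pi r^2T_{ab}\nabla^b r . \tag{3}$$

For the Reissner–Nordström $F$ these are the equations of Poisson and Israel [12]. Wherever $F_m\ne0$, they are the second-order equations $\beta\nabla_a\nabla_br-(\alpha/2+\beta\Box r)g_{ab}=8\pi r^2T_{ab}$ of [13,14], with $\alpha=-4F_r/F_m$ and $\beta=4/F_m$. This is the theory whose vacuum solutions are (1). The form (3) remains regular where $F_m=0$, and we use it as the definition there. Gravity is attractive, meaning that positive energy focuses light, when $F_m\le0$. By (2), this requires $r_-'\le0$.

Write $g_{ab}dx^adx^b=-2\sigma\nu\,du\,dv$ with $\nu=-\partial_ur$. For cross-flowing null dust, conservation gives $4\pi r^2T_{vv}=\mu(v)$ and $2\pi r^2T_{uu}=L(u)$. Equations (3) become

$$
\begin{aligned}
\partial_v r&=\tfrac12\sigma F, &\qquad \partial_v\nu&=\tfrac12\sigma\nu F_r, &\qquad \partial_v m&=\mu/\sigma,\\
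\partial_u m&=-FL/\nu, & \partial_u\sigma&=\sigma F_mL/\nu, & \partial_ur&=-\nu .
\end{aligned}\tag{4}
$$

We solve them in a strip $0\le u\le U$, $v\ge0$, with smooth data. On the front ray $u=0$ we set $\sigma=1$ and $m=m_0(v)$, so that $\mu=\dot m_0$. On $v=0$ we set $\nu=1$. Accretion is $\mu>0$, and evaporation is modelled by $\mu<0$, as in [2].

The first two columns of (4) form a semilinear characteristic system, which has a unique local solution by Picard iteration. The solution continues as long as $(r,m)$ stays in a compact set and $\sigma,\nu$ stay bounded above and away from zero. The last column is propagated, since $\partial_ur+\nu$ and $\partial_vm-\mu/\sigma$ obey homogeneous linear equations in $v$ and $u$ respectively, with zero data.

The mechanism is visible in one consequence of (4), the analogue of the Poisson–Israel wave equation for the mass:

$$\partial_u\partial_vm=\frac{F_m}{F}\,\partial_um\,\partial_vm,\qquad \frac{F_m}{F}=-\frac{n\,r_-'}{y}+\frac{A_m}{A}. \tag{5}$$

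The coefficient has a pole at the inner horizon exactly when $r_-'\neq0$. Its residue does not involve $\kappa_-$.

To turn this into an estimate, fix a mass $\bar m$ with $r_-'(\bar m)\ne0$. By continuity there are positive constants $a,H,d$ such that, in the box $|y|\le d$, $|m-\bar m|\le d/H$,

$$a\le A\le2a,\qquad H\le|r_-'|\le2H,\qquad |yA_r|\le\tfrac12A,\qquad |yA_m|\le\tfrac12HA. \tag{6}$$

Let $R(v)=r(0,v)$ be the radius of the front ray, and let $x=R-r_-(m_0)$. For $0\le v\le V$ we assume

$$\epsilon\le H|\mu|\le K\epsilon,\qquad |m_0-\bar m|\le \frac{d}{2H},\qquad |x(0)|\le \frac d2 . \tag{7}$$

Thus $\epsilon$ measures the drift speed of the horizon. It defines a length and a rate,

$$\xi=(\epsilon/a)^{1/n},\qquad \gamma=\epsilon/\xi=a^{1/n}\epsilon^{\,1-1/n}. \tag{8}$$

We take the drift slow enough that $\xi\le d/16K$. Below, $c$ and $C$ are positive constants depending only on $n$ and $K$, and $X\asymp Y$ means $cY\le X\le CY$. Put $s=-\operatorname{sign}(r_-'\mu)$.

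**Lemma.** *Under (6) and (7), $|x|\le d/2$ throughout. There is a time $v_1\le C\gamma^{-1}\ln(d/\xi)$ such that*

$$\xi/2\le sx\le 8K\xi\qquad\text{for } v_1\le v\le V. \tag{9}$$

*Proof.* We have $\dot x=F/2-r_-'\mu$. Hence $\zeta=sx/\xi$ obeys

$$\dot\zeta=\gamma\,(b-\theta\zeta^n),\qquad b=\frac{|r_-'\mu|}{\epsilon}\in[1,2K],\qquad \theta=\frac{A}{2a}\in[\tfrac12,1].$$

The bracket is at least $(1+|\zeta|)/3$ for $\zeta\le1/2$, and at most $-\zeta/4$ for $\zeta\ge8K$. So $\zeta$ moves monotonically into $[1/2,8K]$ within the stated time and cannot leave it. ∎

Outgoing rays therefore trail a moving horizon at a distance of order $\xi$, where $F_r\neq0$ even if $\kappa_-=0$. When $A$ and $\dot r_-$ are constant, the lag tends to $(2|\dot r_-|/A)^{1/n}$, and neighbouring rays converge at the rate

$$\tfrac12|F_r|=n\,(A/2)^{1/n}\,|\dot r_-|^{1-1/n}.$$

This trailing regime is the one in which the first adiabatic condition of [4] fails. The next theorem shows that growth continues in it. Its proof uses monotonicity along null directions, a method familiar from the charged case [15].

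**Theorem 1.** *Assume (6), (7) and $r_-'<0$. Let $L\ge0$, $U\le\xi/4$ and $\delta=\int_0^UL\,du>0$. Let $T$ be the first time at which $|m-m_0|$ reaches $d/8H$ somewhere in the strip. The solution exists up to $\min(T,V)$. From $v_1$ until that time, $D(v)=H|m(U,v)-m_0(v)|$ obeys*

$$\dot D\asymp\gamma D+aD^n,\qquad \frac1{\sigma(U,v)}\asymp\Big(1+\frac D\xi\Big)^n. \tag{10}$$

*In particular,*

$$T\le \frac{C\Lambda}{\gamma},\qquad \Lambda=\ln\frac d\xi+\ln\Big(1+\frac{d}{\epsilon H\delta}\Big), \tag{11}$$

*provided $V$ is at least as large as this bound.*

*Proof.* Inside the box, (2) and (6) give

$$F_r=-Ay^{n-1}\Big(n+\frac{yA_r}{A}\Big)\le0,\qquad F_m=-Ay^{n-1}\Big(n|r_-'|+\frac{yA_m}{A}\Big)\le0 . \tag{12}$$

By (4), $\nu\le1$ and $\sigma\le1$. The radial width $\int_0^U\nu\,du$ of the strip is thus at most $\xi/4$. Before $T$ we have

$$|y|\le \frac d2+\frac\xi4+\frac d4<d,\qquad |m-\bar m|\le\frac{5d}{8H},$$

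so the solution cannot leave the box. Since $|\partial_v\ln\nu|$ is bounded, $\nu$ is bounded away from zero on finite time intervals. The equation for $\partial_u\sigma$ then gives the same for $\sigma$. This proves existence.

Now fix $v\ge v_1$ and put $z=sy$. Here $s=\operatorname{sign}\mu$, and (4) gives

$$s\,\partial_um=Az^nL/\nu,\qquad \partial_uz=-s\nu+|r_-'|\,Az^nL/\nu . \tag{13}$$

While $z>0$ we have $\partial_uz\ge-\nu$. By (9) and the bound on the width, $z\ge\xi/4$ across the whole strip. It follows that $\mathcal D(u)=Hs\,(m-m_0)$ increases with $u$, from $0$ to $D$. Integrating (13),

$$\xi/4+\mathcal D\le z\le9K\xi+2\mathcal D . \tag{14}$$

We estimate $\sigma(U,v)$ in two ways, writing $q=D/\xi$. First, (12) gives $|F_m/F|\asymp H/z$. Using (4) and (14),

$$\ln\frac1\sigma=\int_0^U\Big|\frac{F_m}{F}\Big|\,|\partial_um|\,du\asymp\int_0^D\frac{d\mathcal D}{\xi+\mathcal D}=\ln(1+q). \tag{15}$$

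Second, (4) gives $\partial_u\ln|\partial_vr|=-\nu F_r/F$, and $|F_r/F|\le(n+1)/z\le4(n+1)/\xi$. So $\ln|\partial_vr|$ varies by at most $n+1$ across the strip. On the front ray $|\partial_vr|=A|x|^n/2\asymp\epsilon$, and hence $|\partial_vr|\asymp\epsilon$ on every ray. Therefore

$$\frac1\sigma=\frac{|F|}{2|\partial_vr|}\asymp\frac{az^n}{\epsilon}\asymp(1+q)^n . \tag{16}$$

Choose a constant $q_*\ge1$ so large that (16) forces $1/\sigma\ge2$ for $q\ge q_*$. Using (15) for $q\le q_*$ and (16) for $q\ge q_*$, we obtain $1/\sigma-1\asymp q+q^n$. The equation $\partial_vm=\mu/\sigma$ now yields

$$\dot D=H|\mu|\Big(\frac1\sigma-1\Big)\asymp\epsilon\,(q+q^n)=\gamma D+aD^n ,$$

which completes (10).

If $T\le v_1$, (11) follows from the Lemma. Otherwise (13), $z\ge\xi/4$ and $\nu\le1$ give $D(v_1)\ge4^{-n}\epsilon H\delta$. Integrating $\dot D\ge c\gamma D$ up to $D=d/8$ gives (11). ∎

The condition $U\le\xi/4$ does not exclude wide pulses, because by causality the front layer of a pulse evolves independently of the rest. If $L$ vanishes at most to finite order at $u=0$, then $\Lambda=O(\ln(1/\epsilon))$. The background mass changes by only $O(\xi\Lambda/H)$ before $T$, which tends to zero with $\epsilon$. The mass behind the layer changes by $d/8H$, which depends on neither $\epsilon$ nor $\delta$. Since (10) is two-sided, the exponent $1-1/n$ is sharp.

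The effect on the geometry is large as well. When $D=d/8$, the metric coefficient $g_{vr}=\sigma$ drops across the layer by a factor of order $(\xi/d)^n$. In the coordinates $(v,r)$ one has $G_{rr}=2r^{-1}\partial_r\ln\sigma$, so $G_{rr}\ge8\ln(1/\sigma)/(R\xi)$ somewhere in the layer.

The same instability occurs in the Ori model used in [1–6]. There the pulse is replaced by a shell at $r=R(v)$, with mass $m_1(v)$ behind it, and the junction condition is [16]

$$\frac{\dot m_1}{P(R,m_1)}=\frac{\dot m_0}{P(R,m_0)},\qquad P=\frac F{F_m}=\frac{y}{yA_m/A-nr_-'} . \tag{17}$$

This condition is imposed on the Einstein tensor and is not derived from (3), so it needs a separate argument. The function $P$ is smooth, and $\partial_mP=1/n$ at $y=0$. We shrink $d$, if necessary, so that $1/2n\le\partial_mP\le2/n$ in the box.

**Proposition.** *Assume (6) and (7), with either sign of $r_-'$. As long as $sx>0$ and $0<|m_1-m_0|\le d/8H$,*

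$$\frac{d}{dv}\ln|m_1-m_0|\asymp\frac{H|\mu|}{|x|}. \tag{18}$$

*For $v\ge v_1$ the right-hand side is $\asymp\gamma$.*

*Proof.* By (17),

$$\dot m_1-\dot m_0=\big[P(R,m_1)-P(R,m_0)\big]\,\frac{\mu}{P(R,m_0)} .$$

By the mean value theorem, the bracket equals $m_1-m_0$ times a factor between $1/2n$ and $2/n$. The last factor is $n|r_-'\mu|/|x|+\mu A_m/A$, which is $\asymp H|\mu|/|x|$ by (6). The final statement follows from (9). ∎

This explains why no instability was seen in [3]. Take a tail $m_\infty-m_0\propto v^{-p}$, starting late enough that $|x|\le d/2$ is preserved, and with $sx>0$ initially. The sign of $x$ then persists. On each interval $[V,2V]$, (7) holds with $\epsilon\propto V^{-1-p}$ and $K=2^{1+p}$, so that

$$\gamma V\propto V^{[1-(n-1)p]/n}. \tag{19}$$

If $(n-1)p<1$, this power beats every logarithm, and the mass jump reaches $d/8H$ in finite time. The same holds for a smooth pulse with $r_-'<0$ and $L$ vanishing at most to finite order at its front. Indeed, Theorem 1 can be restarted at $v=V$, because its proof only needs $\nu\le1$ on the initial ray. For $n=1$ this covers every Price tail.

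If $(n-1)p>1$, the inequality $d|x|/dv\ge-a|x|^n$ bounds $|x|$ below by a multiple of $v^{-1/(n-1)}$. The right-hand side of (18) is then integrable, and a sufficiently small jump stays small. For a triple root, the threshold in the Ori model is therefore $p=1/2$. The numerical test in [3] used $p=12$, far on the stable side. Steady accretion and evaporation lie on the unstable side.

We turn to the converse. A footnote of [3] observes that there is no mass inflation if the metric is independent of $m$ in a whole region around the inner horizon. It is in fact enough that the radius of the horizon be independent of $m$.

**Theorem 2.** *Suppose that $r_-(m)=r_*$ for all $m$ in a compact interval $I$. Let $B>0$ bound $|A_m/A|$ in the region $|r-r_*|\le d$, $m\in I$, and let the initial ray lie in this region. Suppose that $m_0(v)$ stays at least $\Delta$ from the ends of $I$, and that $\mathcal M=\int_0^\infty|\mu|\,dv<\infty$. If*

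$$J:=e^{2B\mathcal M}\int_0^U|\partial_um(u,0)|\,du<\min\Big(\Delta,\frac{\ln2}{B}\Big),$$

*then the solution of (4) exists for all $v\ge0$, with $|m-m_0|\le J$ and $|\ln\sigma|\le BJ$. If also $n=1$, $F_m\le0$ and $\mu$ is bounded, then every scalar polynomial in the Riemann tensor is bounded.*

*Proof.* Now $F_m=(A_m/A)F$, and (4) gives

$$\partial_v\Big(\frac F\nu\Big)=\frac{A_m}{A}\,\frac\mu\sigma\,\frac F\nu,\qquad \partial_u\ln\sigma=-\frac{A_m}A\,\partial_um .$$

The equation for $\partial_vr$ moves every ray towards $r_*$. As long as $\sigma\ge1/2$ and $m\in I$, the first identity shows that $|F|/\nu$ grows by at most $e^{2B\mathcal M}$. The same is then true of $|\partial_um|=|FL|/\nu$, so $\int_0^U|\partial_um|\,du\le J$. This gives $|m-m_0|\le J<\Delta$ and, by the second identity, $|\ln\sigma|\le BJ<\ln2$. Both assumptions are strictly improved, so they hold for all time. Since $|\partial_v\ln\nu|$ is bounded, the solution is global.

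The curvature scalars are polynomials in $(1-F)/r^2$, $F_r/r$, the two-dimensional Ricci scalar, and the invariant formed from the traceless part of $\nabla_a\nabla_br/r$. By (3) and (4), the last two are

$$\frac{2}{\sigma\nu}\,\partial_u\partial_v\ln(\sigma\nu)=-F_{rr}+\frac{2F_{mm}\,\mu L}{\sigma^2\nu^2},\qquad \frac{(\nabla_u\nabla_ur)(\nabla_v\nabla_vr)}{r^2\sigma^2\nu^2}=\frac{F_m^2\,\mu L}{2r^2\sigma^2\nu^2}.$$

For $n=1$, the function $F_m=-A_my$ can keep one sign only if $A_m$ vanishes at $y=0$. Then $F_m$ and $F_{mm}$ are both $O(y^2)$. Since $|F|/\nu$ is bounded, so is $|y|/\nu$, and all four quantities are bounded. ∎

An explicit example is the following deformation of the Hayward metric:

$$F=1-\frac{2mr^2}{2m\ell^2+g(r)},\qquad g(r)=\frac{(r^2-\ell^2)^2}{\sqrt{r^2+\ell^2}} . \tag{20}$$

It has a smooth centre, Schwarzschild asymptotics and $F_m\le0$. For every $m>0$ it has exactly two horizons, and the inner one lies at $r=\ell$ with $|\kappa_-|=1/\ell$. Radiation is still blueshifted there, but its coupling to the geometry vanishes fast enough to compensate. The Ori model agrees: a common factor $R-\ell$ cancels in (17), leaving $|\dot m_1-\dot m_0|=O(|\mu|\,|m_1-m_0|)$. The model-independent statement in [1] thus needs the hypothesis $r_-'\ne0$.

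Theorems 1 and 2 give a dichotomy for attractive families of the form (2). Either $r_-$ is constant and the core is stable, or there are masses at which an arbitrarily slow drift destabilizes it.

The stable case is special. Differentiating $F(r_-(m),m)=0$ gives $F_m=-r_-'F_r$ on the horizon, so a constant radius requires the coupling to vanish there. If instead $F_m<0$ strictly, the horizon is a graph $m(r)$ with slope $-F_r/F_m$. By Sard's theorem, almost every mass then has $n=1$ and $r_-'<0$. A degeneracy tuned at a single mass, as in [17], is lost as soon as the mass changes.

Consider now the member of the inner-extremal family of [3] with $r_+=2m$ and, in the notation of that paper, $b_2=0$:

$$F=\frac{y^3(r-2m)}{y^3(r-2m)+2mr^3}. \tag{21}$$

Here attractive gravity forces the horizon to move. With $X=1/F-1$ one finds

$$F_m=-F^2X\Big[\frac{r}{m(r-2m)}+\frac{3r_-'}{y}\Big].$$

At $r=r_-/2$ we have $X>0$, so $F_m\le0$ there requires $-r_-'\ge r_-^2/24m^2$. The choice made in [3], $r_-=\ell+k\ell^2/m$ with $k$ of order one, has a drift of just this size. We take $k>0$.

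For $m\gg\ell$, conditions (6) hold with $a\sim\ell^{-3}$, $H\sim\ell^2/m^2$, and $d$ a small multiple of $\ell^2/m$. The jump $d/8H$ is then a fixed fraction of $m$, and the slowness condition is $|\mu|\ll\ell/m$. Theorem 1 gives

$$\gamma\sim\frac1\ell\Big(\frac{\ell^2|\mu|}{m^2}\Big)^{2/3},\qquad \gamma\,t_m\sim\Big(\frac{\ell}{m|\mu|}\Big)^{1/3},\qquad t_m=\frac m{|\mu|}. \tag{22}$$

This bears on the role of evaporation. From the approach to the final remnant, the authors of [2] conclude:

> *"Thus the Hawking flux has a profound effect on the mass-inflation instability, either weakening the effect significantly or even expelling it entirely."*

Well before that stage, the Hawking flux is itself a source of the instability, and no Price tail is needed. With $|\mu|\sim m_{\rm P}^2/m^2$, Eq. (22) gives about $(\ell m/m_{\rm P}^2)^{1/3}$ e-folds per evaporation time. For a solar mass and a Planckian $\ell$ this is about $10^{13}$, while $\Lambda\sim10^3$ for a seed as weak as $\delta\sim10^{-100}m_{\rm P}$. The core is disrupted while the black hole still has essentially all of its mass.

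The separation of timescales also limits the result. In this example $\gamma^{-1}\sim10^{101}$ Planck times. The present CMB flux, $\mu\sim10^{-49}$, would shorten this only to about $10^{83}$, still far beyond the age of the Universe. For such a core, the instability matters for the outcome of evaporation but not for current observations. Larger cores are more vulnerable. If $r_-\sim m$, $a\sim m^{-3}$ and $|r_-'|\sim1$, the Proposition gives $\gamma^{-1}\sim m^{1/3}t_m^{2/3}$, which is a few years for a solar mass accreting at the Eddington rate.

These results assume spherical symmetry, metrics of the form (1) and null dust. The Hawking flux is prescribed rather than computed from a quantum state. For $r_-'>0$, where gravity is repulsive near the horizon, we have proved the instability only in the Ori model. Theorem 1 follows the solution up to a large but finite backreaction, and does not decide whether a singularity forms later.

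Within this setting, a vanishing inner surface gravity is neither necessary nor sufficient for a stable core. Inner-extremal geometries with a mass-dependent inner radius remain viable as long-lived transients, with an instability timescale fixed by (8). A core that is to last through accretion and evaporation needs an inner horizon that does not move with the mass.
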